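\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{lmodern,mathtools,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[A short proof of the LDP for the sum of two random matrices]
{A short proof of the large deviation principle for the largest eigenvalue
of the sum of two random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
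\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\edge}{\mathsf{r}}
\newcommand{\lmax}{\lambda_{\max}^N}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{abstract}
Guionnet and Ma\"ida established a large deviation principle for the largest
eigenvalue of $A+UBU^*$, with $A$ and $B$ deterministic and $U$ a Haar orthogonal
or unitary matrix. We give a short proof of their theorem, under the same
hypotheses. Varadhan's lemma, applied along a subsequence, gives an equation for
the rate function, and one differentiation solves it. The law of $U$ is never
tilted, and everything we need about spherical integrals is proved from scratch.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The eigenvalues of a sum of two Hermitian matrices depend on the relative position
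of their eigenvectors. When this position is uniformly random, that is for
$H_N=A_N+UB_NU^*$ with $U$ Haar distributed, the typical picture is well
understood. By the work of \citet{Vo91}, the spectral measure of $H_N$ approaches
a free convolution, and in the absence of outliers the largest eigenvalue sticks to
the edge of its support \citep{CoMa14}. This paper is about the exponentially small
probability of finding that eigenvalue somewhere else.

For Gaussian matrices, such probabilities were computed by \citet{BADG01} from the
joint density of the eigenvalues. For $H_N$, the large deviation principle is due
to \citet{GuMa20}. Their method, which is shared with \citet{GuHu20} and which they
trace to a discussion with M.~Potters, is to tilt the law of the matrix by a rank
one spherical integral. It has since been applied to general sub-Gaussian Wigner
matrices by \citet{AGH21}, to sums and products of invariant matrices in the
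physics literature by \citet{MePo22}, and to polynomials in Gaussian matrices by
\citet{GHR26}. When one summand is Gaussian, \citet{BoGu24} have another approach,
based on a functional equation, which allows for an outlier.

To our knowledge, the argument of \citet{GuMa20} has remained the only proof of
their theorem. It imports the limit of spherical integrals from \citet{GuMa05}
and their continuity from \citet{Ma07}. It then proves an upper bound under every
tilted measure, studies the optimal tilt case by case to show that it is unique and
depends injectively on the target, deduces a law of large numbers under that tilt,
and changes the measure back.

We keep their starting point, which is that the mean of the spherical integral of
$H_N$ factorizes, and replace the rest by two steps. The first is an estimate of
the spherical integral which is uniform over all matrices
(Lemma~\ref{lem:sph}). It follows from one exact formula and Chebyshev's
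inequality, and it takes the place of the two imported results. In the second step
we get a large deviation principle along a subsequence for free, by compactness.
Varadhan's lemma turns the factorization into a variational identity for its rate
function, and differentiating this identity tells us where the maximum is reached;
see \eqref{eq:key}. The intermediate value theorem then finishes the proof. No
uniqueness or monotonicity of an optimal parameter has to be checked, Dirac masses
need no separate treatment, and the convergence of the spectral measure to the free
convolution is a by-product rather than an input.

Both steps have antecedents. Deducing a lower bound from the differentiability of a
limiting Laplace transform is the principle of the G\"artner--Ellis theorem. For
spherical integrals of Wigner matrices it appears in \citet[Section~2]{AGH21},
where it is carried out with tilted measures. A Gaussian change of measure already
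underlies \citet{GuMa05}, who also derived the additivity of the $R$-transform from
spherical integrals. The form of the change of measure used here, and with it the
upper bound in Lemma~\ref{lem:sph}, is the rejection sampler of \citet{KGM13} for
the Bingham distribution. In the real case, \citet{Po26} has bounded the acceptance
probability of this sampler from below by $c/\sqrt N$, which is sharper than our
lower bound. We only need $\e^{-o(N)}$, and this takes a few lines.

\section{Statement of the results}
\label{sec:results}

For a Hermitian matrix $M$ of size $N$, with eigenvalues
$\la_1(M)\ge\dots\ge\la_N(M)$, we write
$\hat\mu_M:=\frac1N\sum_i\delta_{\la_i(M)}$, and $\|M\|$ for the operator norm.
Let $A_N$ and $B_N$ be deterministic real diagonal matrices of size $N$. Let $U$ be
Haar distributed on the orthogonal group if $\beta=1$, and on the unitary group if
$\beta=2$. We set
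\[
H_N:=A_N+UB_NU^*,\qquad \hat\mu_N:=\hat\mu_{H_N},\qquad \lmax:=\la_1(H_N).
\]

\begin{assumption}\label{hyp}
There is $C>0$ such that $\|A_N\|+\|B_N\|\le C$ for all $N$. As $N\to\infty$, the
measures $\hat\mu_{A_N}$ and $\hat\mu_{B_N}$ have weak limits $\mu_a$ and $\mu_b$,
and $\la_1(A_N)$ and $\la_1(B_N)$ have limits $\rho_a$ and $\rho_b$.
\end{assumption}

Let $\nu$ be a compactly supported probability measure on $\dR$, and $\edge(\nu)$
the maximum of its support. The function $G_\nu(z):=\int(z-y)^{-1}\nu(\dd y)$
decreases on $(\edge(\nu),\infty)$ from a limit $G_\nu(\edge(\nu))\in(0,\infty]$
to $0$. Its inverse $K_\nu$ is real analytic on $(0,G_\nu(\edge(\nu)))$, and on
this interval $R_\nu(t):=K_\nu(t)-1/t$ is the $R$-transform of $\nu$. It is
convenient to put
\[
K_\nu(t):=\edge(\nu)\qquad\text{for } t\ge G_\nu(\edge(\nu)).
\]
Then $K_\nu$ is continuous and nonincreasing on $(0,\infty)$, with limits $+\infty$
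at $0$ and $\edge(\nu)$ at infinity. The free convolution $\mu_a\boxplus\mu_b$ is
the unique compactly supported probability measure whose $R$-transform equals
$R_{\mu_a}+R_{\mu_b}$ for small $t>0$. Throughout the paper,
\[
\mu:=\mu_a\boxplus\mu_b,\qquad r:=\edge(\mu),\qquad s:=\rho_a+\rho_b .
\]
For $\theta\ge0$ and $\rho\ge\edge(\nu)$, let
\[
J_\nu^\beta(\theta,\rho):=
\begin{cases}
\frac\beta2\int_0^{2\theta/\beta}R_\nu(u)\,\dd u,
 &\text{if }\frac{2\theta}\beta\le G_\nu(\rho),\\[4pt]
\theta\rho-\frac\beta2\Big(1+\log\frac{2\theta}{\beta}
 +\int\log(\rho-y)\,\nu(\dd y)\Big),
 &\text{if }\frac{2\theta}\beta> G_\nu(\rho).
\end{cases}
\]
The rate function is given by $I^\beta(x):=+\infty$ for $x<r$, and for $x\ge r$ by
\[
I^\beta(x):=\sup_{\theta\ge0}\big\{J^\beta_\mu(\theta,x)
-J^\beta_{\mu_a}(\theta,\rho_a)-J^\beta_{\mu_b}(\theta,\rho_b)\big\}.
\]
The four statements below are due to \citet{GuMa20}, and they hold for both values
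of $\beta$. We begin with the two bounds.

\begin{proposition}\label{prop:up}
Under Assumption~\ref{hyp}, every closed set $F\subset\dR$ satisfies
\[
\limsup_{N\to\infty}\frac1N\log\dP(\lmax\in F)\le-\inf_F I^\beta .
\]
\end{proposition}

\begin{proposition}\label{prop:down}
Under Assumption~\ref{hyp}, let $x\ge r$ be such that
\begin{equation}\label{eq:cond}
G_\mu(x)\le\min\big(G_{\mu_a}(\rho_a),G_{\mu_b}(\rho_b)\big).
\end{equation}
Then every open set $O$ containing $x$ satisfies
\[
\liminf_{N\to\infty}\frac1N\log\dP(\lmax\in O)\ge-I^\beta(x).
\]
\end{proposition}

Together they give the main theorem.

\begin{theorem}\label{theo:main}
Suppose that Assumption~\ref{hyp} holds and that
\begin{equation}\label{eq:noout}
G_\mu(r)\le\min\big(G_{\mu_a}(\rho_a),G_{\mu_b}(\rho_b)\big).
\tag{\textsf{NoOut}}
\end{equation}
Then $\lmax$ obeys the large deviation principle with speed $N$ and good rate
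function $I^\beta$.
\end{theorem}

\begin{corollary}\label{cor:main}
The same conclusion holds under Assumption~\ref{hyp} when there are no outliers,
that is when $\rho_a=\edge(\mu_a)$ and $\rho_b=\edge(\mu_b)$.
\end{corollary}

Besides linear algebra and the contraction principle, the proof of the theorem uses
three textbook facts.
\begin{itemize}
\item[(F1)] \emph{Compactness} \citep[Lemma~4.1.23]{DeZe98}. Given a speed
$n\to\infty$, any sequence of random variables $X_N$ with values in a compact
metric space has a subsequence which obeys a large deviation principle, with some
good rate function $\cL$.
\item[(F2)] \emph{Varadhan's lemma} \citep[Theorem~4.3.1]{DeZe98}. Along such a
subsequence, $\frac1n\log\dE\,\e^{nf(X_N)}\to\max(f-\cL)$ for every continuous $f$.
\item[(F3)] \emph{Concentration} (\citealp{GrMi83}; see
\citealp[Theorem~4.4.27]{AGZ}). There is a constant $c>0$ such that, if $N\ge3$,
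$V$ is Haar distributed on $SO(N)$ or $SU(N)$ and $\Phi$ is a real function which
is $\ell$-Lipschitz for the Hilbert--Schmidt norm, then
$\dP(|\Phi(V)-\dE\Phi(V)|\ge\eps)\le2\e^{-cN\eps^2/\ell^2}$ for all $\eps>0$.
\end{itemize}

Section~\ref{sec:sph} contains what we need about spherical integrals.
Propositions~\ref{prop:up} and~\ref{prop:down} are proved in Sections~\ref{sec:up}
and~\ref{sec:down}, and Section~\ref{sec:cor} deduces the theorem and its
corollary.

\section{Properties of rank one spherical integrals}
\label{sec:sph}

To remove $\beta$ from the formulas, we work with the speed $n:=\beta N/2$ and the
parameter $t:=2\theta/\beta$. Let $v$ be uniform on the unit sphere of $\dR^N$ if
$\beta=1$, and of $\dC^N$ if $\beta=2$. For $M$ real symmetric or Hermitian
respectively, the spherical integral is
\[
Z_N(t,M):=\dE_v\,\e^{nt\langle v,Mv\rangle}.
\]
We will compare $\frac1n\log Z_N$ with the function defined, for $t>0$ and
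$\rho\ge\edge(\nu)$, by
\begin{equation}\label{eq:j}
j(t,\nu,\rho):=\inf_{z>\rho}\Big\{tz-\int\log(z-y)\,\nu(\dd y)\Big\}-1-\log t,
\end{equation}
and by $j(0,\nu,\rho):=0$. It is clearly nondecreasing in $\rho$.

Let $\cX$ be the set of pairs $(\nu,\rho)$, where $\nu$ is a probability measure on
$[-C,C]$ and $\edge(\nu)\le\rho\le C$, with the weak topology on the first
coordinate. The constraint $\edge(\nu)\le\rho$ can be written
$\int(y-\rho)_+\,\nu(\dd y)=0$, so $\cX$ is compact and metrizable.

\begin{lemma}\label{lem:j}
The function $j$ is continuous on $[0,\infty)\times\cX$. For every compactly
supported $\nu$, every $\rho\ge\edge(\nu)$ and $t>0$,
\begin{equation}\label{eq:dj}
\partial_t j(t,\nu,\rho)=\max(K_\nu(t),\rho)-\frac1t .
\end{equation}
Moreover, $J^\beta_\nu(\theta,\rho)=\frac\beta2\,j(2\theta/\beta,\nu,\rho)$ for all
$\theta\ge0$.
\end{lemma}

\begin{proof}
The substitution $z=\rho+h/t$ gives
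\[
j(t,\nu,\rho)=t\rho-1+\inf_{h>0}\psi(h),\qquad
\psi(h):=h-\int\log(h+t|\rho-y|)\,\nu(\dd y),
\]
and this formula is also correct for $t=0$. Since $1-1/h\le\psi'(h)\le1$,
restricting $h$ to $[\eps,1]$ changes the infimum by at most $\eps$. The restricted
infimum is continuous in $(t,\nu,\rho)$, so $j$ is a uniform limit of continuous
functions. This holds for any value of $C$.

The expression in braces in \eqref{eq:j} has derivative $t-G_\nu(z)$. Its infimum
$m(t)$ is therefore its value at $z_t:=\max(K_\nu(t),\rho)$, by monotone
convergence when $z_t=\rho$. Using $z_t$ and $z_{t'}$ as competitors for one
another, we get
\[
(t'-t)\,z_{t'}\le m(t')-m(t)\le(t'-t)\,z_t .
\]
As $z_t$ is continuous in $t$, this gives $m'(t)=z_t$, which is \eqref{eq:dj}.

If $t\le G_\nu(\rho)$, integrating \eqref{eq:dj} from $0$ gives $j=\int_0^tR_\nu$.
If $t>G_\nu(\rho)$, then $z_t=\rho$. These are the two lines in the definition of
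$J^\beta_\nu$.
\end{proof}

\begin{lemma}\label{lem:sph}
There is a sequence $\eta_N\to0$ such that, for all $t\ge0$ and all $M$ of size
$N$,
\[
-\eta_N\le\frac1n\log Z_N(t,M)-j\big(t,\hat\mu_M,\la_1(M)\big)\le0 .
\]
\end{lemma}

\begin{proof}
We may assume that $t>0$ and that $M$ is diagonal. Since $G_{\hat\mu_M}$ has a pole
at $\la_1(M)$, the infimum in \eqref{eq:j} is reached at the point $z>\la_1(M)$
where $G_{\hat\mu_M}(z)=t$. In terms of the positive matrix $T:=t(z-M)$, this says
that the weights $w_i:=1/(NT_{ii})$ add up to $1$, and that
\[
j:=j\big(t,\hat\mu_M,\la_1(M)\big)=tz-1-\frac1N\log\det T .
\]
Let $\xi$ be a vector of independent standard Gaussian variables, real if $\beta=1$
and complex if $\beta=2$. Each $|\xi_i|^2$ has mean $1$ and variance $2/\beta\le2$.
Polar coordinates in real dimension $2n$ show that the direction $u$ of
$T^{-1/2}\xi$ has density $(\det T)^{\beta/2}\langle u,Tu\rangle^{-n}$ with respect
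to the law of $v$. As $t\langle v,Mv\rangle=tz-\langle v,Tv\rangle$, we obtain the
exact formula
\begin{equation}\label{eq:exact}
Z_N(t,M)=\e^{nj}\;\dE\big[(Q\,\e^{1-Q})^n\big],\qquad
Q:=\langle u,Tu\rangle=\frac{\frac1N\sum_i|\xi_i|^2}{\sum_iw_i|\xi_i|^2}.
\end{equation}
The upper bound follows, because $q\,\e^{1-q}\le1$.

For the lower bound, fix $\eps\in(0,1/2)$, and call the index $i$ heavy if
$w_i>\eps^2/4$. There are at most $4/\eps^2$ heavy indices. With probability at
least some $p_\eps>0$, depending only on $\eps$ and $\beta$, they all satisfy
$\big||\xi_i|^2-1\big|\le\eps$. Independently, the sum of $w_i(|\xi_i|^2-1)$ over
the other indices is centered with variance at most $\eps^2/2$, so it lies in
$[-\eps,\eps]$ with probability at least $1/2$. The denominator of $Q$ is thus
within $2\eps$ of $1$ with probability at least $p_\eps/2$. The numerator is within
$\eps$ of $1$ with probability at least $1-2/(N\eps^2)$. Hence, as soon as
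$N\ge8/(p_\eps\eps^2)$, the variable $Q$ belongs to
$D_\eps:=[\frac{1-\eps}{1+2\eps},\frac{1+\eps}{1-2\eps}]$ with probability at least
$p_\eps/4$, and
\[
\frac1n\log\dE\big[(Q\,\e^{1-Q})^n\big]
\ge\frac1n\log\frac{p_\eps}4+\min_{q\in D_\eps}(1-q+\log q).
\]
The right-hand side depends neither on $t$ nor on $M$, and it tends to $0$ when
$N\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Large deviation upper bound}
\label{sec:up}

From now on, Assumption~\ref{hyp} is in force. For $t\ge0$ and $x\ge r$, we set
\[
\Lambda(t):=j(t,\mu_a,\rho_a)+j(t,\mu_b,\rho_b),\qquad
I(t,x):=j(t,\mu,x)-\Lambda(t),
\]
and $I(x):=\sup_{t\ge0}I(t,x)$, with $I(x):=+\infty$ for $x<r$. By
Lemma~\ref{lem:j}, $I^\beta=\frac\beta2I$. Our task is therefore to prove the two
bounds with speed $n$ and rate function $I$. For $t>0$, let
\begin{equation}\label{eq:kappa}
\kappa(t):=\Lambda'(t)+\frac1t
=\max(K_{\mu_a}(t),\rho_a)+\max(K_{\mu_b}(t),\rho_b)-\frac1t .
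\end{equation}
The function $\kappa$ is continuous and tends to $s$ at infinity. Both bounds will
come from the next lemma.

\begin{lemma}\label{lem:key}
Every subsequence has a further subsequence along which $\lmax$ obeys a large
deviation principle with speed $n$ and a good rate function $L\ge I$. Moreover, for
each $t>0$ there is a point $x_t\in[r,s]$ such that
\begin{equation}\label{eq:key}
L(x_t)=I(t,x_t)\qquad\text{and}\qquad\max(K_\mu(t),x_t)=\kappa(t).
\end{equation}
\end{lemma}

\begin{proof}
By compactness and (F1), we can extract a subsequence along which $\dE\hat\mu_N$
has a weak limit $\nu$, and $(\hat\mu_N,\lmax)$ obeys a large deviation principle
in $\cX$, with speed $n$ and a good rate function $\cL$. All limits below are taken
along this subsequence.

\smallskip
\emph{The spectral measure does not deviate.}
Dividing the first column of $U$ by $\det U$ gives a Haar element of $SO(N)$ or
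$SU(N)$, and it leaves $H_N$ unchanged because $B_N$ is diagonal. If $f$ is
$1$-Lipschitz, the Hoffman--Wielandt inequality shows that $\int f\,\dd\hat\mu_N$
is a $2C/\sqrt N$-Lipschitz function of this element. By (F3), for $\eps>0$ and $N$
large,
\[
\dP\Big(\Big|\int f\,\dd\hat\mu_N-\int f\,\dd\nu\Big|>2\eps\Big)
\le2\e^{-cN^2\eps^2/(4C^2)}.
\]
Since Lipschitz functions separate measures, the large deviation lower bound forces
$\cL(\nu',x)=+\infty$ whenever $\nu'\ne\nu$. By contraction, $\lmax$ obeys a large
deviation principle whose good rate function is $L(x):=\cL(\nu,x)$ on
$[\edge(\nu),C]$, and $+\infty$ elsewhere. As $\lmax\le\la_1(A_N)+\la_1(B_N)$, the
function $L$ is also infinite on $(s,\infty)$.

\smallskip
\emph{An equation for $L$.}
If $v$ is independent of $U$, then $v$ and $U^*v$ are independent and uniform on
the sphere. This gives the factorization
\[
\dE\,Z_N(t,H_N)=Z_N(t,A_N)\,Z_N(t,B_N).
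\]
Apply Lemma~\ref{lem:sph} to the three matrices. Since $j$ is continuous, we find
that $\frac1n\log\dE\exp\big(nj(t,\hat\mu_N,\lmax)\big)\to\Lambda(t)$, and (F2)
yields
\begin{equation}\label{eq:var}
\max_{x\in[\edge(\nu),s]}\big\{j(t,\nu,x)-L(x)\big\}=\Lambda(t)
\qquad\text{for all }t\ge0 .
\end{equation}

\smallskip
\emph{Differentiation.}
Fix $t>0$ and let $x_t$ be any maximizer in \eqref{eq:var}. By \eqref{eq:var}, the
function $t'\mapsto j(t',\nu,x_t)-\Lambda(t')$ is at most $L(x_t)$ everywhere, and
it equals $L(x_t)$ at $t'=t$. Its derivative therefore vanishes at $t$. In view of
\eqref{eq:dj}, this means that
\[
\max(K_\nu(t),x_t)=\kappa(t).
\]
For small $t$, the three numbers $K_\nu(t)$, $K_{\mu_a}(t)$ and $K_{\mu_b}(t)$
exceed $C$, and the equality reads $R_\nu(t)=R_{\mu_a}(t)+R_{\mu_b}(t)$. Hence
$\nu=\mu$, which proves \eqref{eq:key}. Finally, \eqref{eq:var} gives $L\ge I$ on
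$[r,s]$, and $L$ is infinite outside this interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
Apply Lemma~\ref{lem:key} to a subsequence along which
$\frac1n\log\dP(\lmax\in F)$ tends to its upper limit. This limit is at most
$-\inf_FL\le-\inf_FI$.
\end{proof}

\section{Large deviation lower bound}
\label{sec:down}

By \eqref{eq:key}, the functions $L$ and $I$ agree at every point $x_t$. It remains
to see that these points come arbitrarily close to the given $x$.

\begin{proof}[Proof of Proposition~\ref{prop:down}]
Apply Lemma~\ref{lem:key} to a subsequence along which
$\frac1n\log\dP(\lmax\in O)$ tends to its lower limit. This limit is at least
$-L(x)$, so it is enough to show that $L(x)\le I(x)$.

Suppose first that $r\le x<s$, and put $t_0:=G_\mu(x)\in(0,\infty]$. By
\eqref{eq:cond}, on $(0,t_0)$ we have
\[
\kappa(t)=K_{\mu_a}(t)+K_{\mu_b}(t)-\frac1t=K_\mu(t),
\]
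because the last two expressions are analytic there and agree for small $t$. Thus
$\kappa(t)\to x$ as $t\uparrow t_0$. Since $\kappa$ is continuous and tends to
$s>x$ at infinity, $t_0$ is finite and the equation $\kappa(t)=x$ has a largest
solution $t_1\ge t_0$. For $t>t_1$ we have $\kappa(t)>x\ge K_\mu(t)$, so that
\eqref{eq:key} forces $x_t=\kappa(t)$. Hence $x_t\to x$ as $t\downarrow t_1$. As
$L$ is lower semicontinuous and $j$ is continuous,
\[
L(x)\le\liminf_{t\downarrow t_1}L(x_t)=\lim_{t\downarrow t_1}I(t,x_t)
=I(t_1,x)\le I(x).
\]

For $x=s$, we let $t\to\infty$ instead. By \eqref{eq:key},
$0\le\kappa(t)-x_t\le K_\mu(t)-r\to0$, so $x_t\to s$. Since $j$ is nondecreasing in
its last argument, $L(x_t)=I(t,x_t)\le I(t,s)\le I(s)$, and again $L(s)\le I(s)$.

For $x>s$, we have $\partial_tI(t,x)\ge x-\kappa(t)\to x-s>0$ as $t\to\infty$.
Hence $I(x)=+\infty$, and there is nothing to prove.
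\end{proof}

\section{Proof of the main theorem and its corollary}
\label{sec:cor}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The function $I$ is infinite outside $[r,s]$. On this interval it is a supremum of
continuous functions, one of which is $I(0,\cdot)=0$. So $I^\beta$ is a good rate
function. The upper bound is Proposition~\ref{prop:up}. Since $G_\mu$ decreases,
\eqref{eq:noout} implies \eqref{eq:cond} for every $x\ge r$, and
Proposition~\ref{prop:down} gives the lower bound at these points. For $x<r$ the
lower bound is trivial.
\end{proof}

\begin{remark}
The proof applies as it stands when $G_{\mu_a}(\rho_a)=G_{\mu_b}(\rho_b)=\infty$.
The 2018 preprint version of \citet{GuMa20} treats this case as degenerate, with
$r=s$, but it need not be. Take $\mu_a=\mu_b=p\delta_1+(1-p)\delta_0$ with
$0<p<1/2$, and $\rho_a=\rho_b=1$. Then $\kappa(t)=2-(1-2p+o(1))/t$ at infinity, and
\eqref{eq:key} gives $r\le\kappa(t)<2=s$ for large $t$.
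\end{remark}

For the corollary we use subordination, as \citet{GuMa20} do. We take it in its
operator form \citep[Theorem~3.1]{Bi98}, which spares us the study of boundary
values. Let $a$ and $b$ be free self-adjoint elements, with laws $\mu_a$ and
$\mu_b$, of a von Neumann algebra with a faithful normal tracial state. Let $E_a$
be the trace preserving conditional expectation onto the von Neumann algebra
generated by $a$. Biane's theorem provides, for each $z$ in the upper half-plane, a
number $\omega(z)$ in the upper half-plane such that
\[
E_a\big[(z-a-b)^{-1}\big]=(\omega(z)-a)^{-1}.
\]

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We check \eqref{eq:noout}. Let $x>r$. The spectrum of $a+b$ is the support of
$\mu$, so $(x-a-b)^{-1}$ is bounded below by a positive constant, and the same is
true of $S:=E_a[(x-a-b)^{-1}]$. When $z\to x$, the operator $\omega(z)-a$ converges
in norm to $S^{-1}$. Thus $S^{-1}=w-a$ for some scalar $w$. As $S^{-1}$ is positive
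and invertible, $w$ is real and $w>\edge(\mu_a)=\rho_a$. Taking the trace of $S$,
we get
\[
G_\mu(x)=G_{\mu_a}(w)\le G_{\mu_a}(\rho_a).
\]
We conclude by letting $x\downarrow r$ and exchanging the roles of $a$ and $b$.
\end{proof}

\end{document}
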